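\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{cst}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Th}{Th}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\restriction}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On supersimplicity and generic automorphisms of metric structures}
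\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct an $\aleph_0$-stable continuous theory whose expansion
  by a generic automorphism exists and is not supersimple, even up to
  small perturbations of the automorphism.
  This answers a question of Ben Yaacov.
  The failure persists if the perturbation is only required to be small
  at infinitely many points of one orbit, whereas finitely many points
  never give a counterexample.
  For randomisations the answer is positive.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T$ be a superstable first order theory, and suppose that the
theory of its models with an automorphism $\sigma$ has a model
companion $T_A$.
Chatzidakis and Pillay \cite{CP} proved that $T_A$ is then supersimple.

For metric structures, supersimplicity means that a finite tuple can
always be moved by at most $\eps$ so that its type over a given set
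does not fork over a finite subset \cite{BY:Morley}.
With this definition the theorem of Chatzidakis and Pillay is false:
the theory $APr_A$ of probability algebras with a generic automorphism
is stable and not superstable \cite{BB}.
However, Ben Yaacov and Berenstein showed in the same paper that
$APr_A$ is $\aleph_0$-stable once arbitrarily small perturbations of
$\sigma$ are allowed, and that the same holds for Hilbert spaces.
In view of these examples, Ben Yaacov \cite{BY:Pert} asked two
questions:\\
-- If $T$ is a superstable continuous theory and $T_A$ exists, is $T_A$
supersimple up to small perturbations of $\sigma$?\\
-- What precisely should supersimplicity up to small perturbations
mean?

The classical proof applies supersimplicity more than once, and in the
metric setting the output of one application is not a valid input for
the next.
The same difficulty arises for lovely pairs, where Ben Yaacov overcame
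it \cite{BY:Pairs}.
His idea was that in a supersimple theory the base, too, is only needed
approximately.
To control a tuple up to $\eps$ it is enough to know finitely many
parameters up to some $\delta>0$, since otherwise one could build a
Cauchy sequence of parameters along which the tuple forks forever.
For pairs, precision drops from $\eps$ to $\delta$ only once.
For an automorphism it may drop at every step along an orbit.
We use his idea as a test: to refute supersimplicity, it suffices to
find an element which, known only approximately, determines a
non-discrete parameter exactly.

Here is how this can happen.
Let $X$ be an affine space over a Hilbert space $H$, and let
$\sigma a=a+b$, where $b\in H$ is fixed by $\sigma$.
Replacing $a$ with $a+u$ replaces $b$ with $b+\sigma u-u$, which has
the same projection on the space of fixed vectors.
Thus every point near $a$ remembers $b$.
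In this example a perturbation does help, since we may compose $\sigma$
with a small translation.
To prevent this we let $X$ carry a shear $t$, as in the skew shifts of
ergodic theory, and arrange that $\sigma$ agrees with $t$ up to a
translation.
The translations which could make $a$ forget $b$ are then magnified
without bound along the orbit of $a$ itself.

\medskip\noindent
Section~\ref{sec:Thick} deals with the second question.
There are three natural definitions: by finite bases, by bases known up
to a positive distance, and by counting types.
We show that for stable theories they agree, for a very general notion
of perturbation (Theorem~\ref{thm:Char}).
The main step is the Cauchy sequence argument of \cite{BY:Pairs}, which
we run along every branch of a tree.

Section~\ref{sec:Aut} contains the positive results.
Given $I\subseteq\setZ$, we consider perturbations of $\sigma$ which
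are only required to be small at the points $\sigma^na$, $n\in I$.
When $I$ is finite, the theorem of Chatzidakis and Pillay holds up to
such perturbations (Theorem~\ref{thm:Finite}).
For randomisations, a Rokhlin tower allows us to use uniformly small
perturbations (Theorem~\ref{thm:Rand}).
This extends the result of \cite{BB} on probability algebras, whose
proof also rests on towers.

Section~\ref{sec:Example} answers the first question negatively.
We obtain an $\aleph_0$-stable theory for which supersimplicity fails
for every infinite $I$, and therefore also for uniformly small
perturbations (Theorem~\ref{thm:Main}).

One might hope to blame such a failure on a shortage of automorphisms
uniformly close to the identity.
This is indeed what goes wrong for $L^p$ lattices, which give an
$\aleph_0$-categorical counterexample for uniformly small perturbations
(Proposition~\ref{prp:Lp}).
That example is a short deduction from \cite{BB} and from the work of
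Scielzo \cite{Sci}, and may be familiar to experts.
Theorem~\ref{thm:Main} shows that relaxing the uniformity does not
rescue the statement.
We do not know whether an example as strong as the one in
Theorem~\ref{thm:Main} can be $\aleph_0$-categorical.

\medskip\noindent
For continuous logic and its stability theory we refer to
\cite{BBHU,BU}.
Languages are countable and have finitely many sorts.
The letters $a$ and $x$ stand for finite tuples, equipped with the
maximum metric, while $b$ may be infinite.

\section{Supersimplicity up to perturbation}
\label{sec:Thick}

\begin{conv}
  In this section we work in a monster model $\fC$ of a complete
  continuous theory.
\end{conv}

All we need to know about a notion of perturbation is which types it
regards as close to a given one.

\begin{dfn}
  \label{dfn:Thick}
  A \emph{thickening} assigns to each $a$, each small set $B$ and each
  $\eps>0$ a partial type $\tp^\eps(a/B)$ over $B$, satisfied by $a$,
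  such that:
  \begin{enumerate}
  \item The assignment commutes with automorphisms of $\fC$.
  \item $\tp^\eps(a/B)$ is equivalent to the union of the
    $\tp^\eps(a/B_0)$, for $B_0\subseteq B$ finite.
  \item $\tp^\eps(a/B)$ implies $\tp^\eps(a/\overline B)$, where
    $\overline B$ is the metric closure of $B$.
  \end{enumerate}
\end{dfn}

The \emph{plain} thickening says of $x$ that it lies within $\eps$ of a
realisation of $\tp(a/B)$.
This is the type $\tp(a^\eps/B)$ of \cite{BY:Morley,BY:Pairs}.

\begin{dfn}
  Fix a thickening.
  \begin{enumerate}
  \item The theory is \emph{supersimple up to the thickening} if for
    all $a$, $B$ and $\eps$ there is a finite $B_0\subseteq B$ over
    which $\tp^\eps(a/B)$ does not divide.
  \item It is \emph{$\lambda$-stable up to the thickening} if for all
    $\eps$ and all $B$ with $|B|\leq\lambda$ there is a set of at most
    $\lambda$ tuples in which every $\tp^\eps(a/B)$ is realised.
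  \end{enumerate}
\end{dfn}

For the plain thickening these are the usual notions of supersimplicity
and $\lambda$-stability.
A theory is superstable if it is stable and supersimple.

Let $b=(b_j\colon j\in J)$.
For finite $J_0\subseteq J$, write $d_{J_0}(b,b')$ for the largest of
the distances $d(b_j,b'_j)$, $j\in J_0$.
By invariance, $\tp^\eps(a/b)$ has the form $\Pi(x,b)$, where
$\Pi(x,y)$ has no parameters and $\Pi(x,b')$ is $\tp^\eps(a'/b')$
whenever $a'b'\equiv ab$.
The next definition adapts independence over virtual tuples from
\cite{BY:Pairs}.

\begin{dfn}
  Let $J_0\subseteq J$ be finite and $\delta>0$.
  The pair $(J_0,\delta)$ is a \emph{virtual base} for
  $\tp^\eps(a/b)$ if $\bigcup_i\Pi(x,b^i)$ is consistent for every
  indiscernible sequence $(b^i\colon i<\omega)$ in $\tp(b)$ with
  $d_{J_0}(b^0,b^1)\leq\delta$.
\end{dfn}

\begin{thm}
  \label{thm:Char}
  Fix a thickening, and consider the following conditions.
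  \begin{enumerate}
  \item The theory is supersimple up to the thickening.
  \item Every $\tp^\eps(a/b)$ has a virtual base.
  \item The theory is $\lambda$-stable up to the thickening for every
    $\lambda\geq2^{\aleph_0}$.
  \item It is so for some $\lambda\geq2^{\aleph_0}$ with
    $\lambda^{\aleph_0}>\lambda$.
  \end{enumerate}
  Then
  \textnormal{(iii)} $\Rightarrow$ \textnormal{(iv)} $\Rightarrow$
  \textnormal{(ii)} $\Leftrightarrow$ \textnormal{(i)}.
  If the theory is stable, all four are equivalent.
\end{thm}
\begin{proof}
  Clearly (iii) implies (iv).
  If $(J_0,\delta)$ is a virtual base for $\tp^\eps(a/b)$, then this
  type does not divide over $b\rest J_0$, so (ii) implies (i).
  In a stable theory, (i) says that each $\tp^\eps(a/B)$ extends to a
  complete type over $B$ which does not fork over a finite subset.
  There are at most $|B|+2^{\aleph_0}$ such types, which gives (iii).

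  It remains to assume that some $\tp^\eps(a/b)$ has no virtual base,
  and to refute (i) and (iv).
  For finite $J_0\subseteq J$, let $\Pi_{J_0}(x,y)$ be a partial type
  such that $\Pi_{J_0}(x,b)$ is $\tp^\eps(a/b\rest J_0)$.
  It involves only the coordinates of $y$ in $J_0$.

  We choose finite sets $J_0\subseteq J_1\subseteq\cdots$ and distances
  $\delta_n>0$, starting with $J_0=\varnothing$ and $\delta_0=1$.
  Since $(J_n,\delta_n)$ is not a virtual base, there is an
  indiscernible sequence $s_n=(b^i\colon i<\omega)$ in $\tp(b)$, with
  $d_{J_n}(b^0,b^1)\leq\delta_n$, along which $\Pi$ is inconsistent.
  By Definition~\ref{dfn:Thick}(ii) and compactness there are $k_n$ and
  a finite $J_{n+1}\supseteq J_n$ such that
  $\bigcup_{i<k_n}\Pi_{J_{n+1}}(x,b^i)$ is inconsistent.
  By compactness again, we can choose
  $0<\delta_{n+1}\leq\delta_n/2$ so that the weaker partial type
  \[
    \Theta_n(x,y)\;=\;\exists z\,
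    \bigl(\Pi_{J_{n+1}}(x,z)\wedge d_{J_{n+1}}(y,z)\leq2\delta_{n+1}\bigr)
  \]
  is still $k_n$-inconsistent along $s_n$.

  Let $\lambda$ be infinite.
  We construct realisations $b_\nu$ of $\tp(b)$, for
  $\nu\in\lambda^{<\omega}$, such that if $\nu$ has length $n$ then:
  \begin{itemize}
  \item the sequence $(b_{\nu i}\colon i<\lambda)$ is indiscernible
    over $\{b_{\nu\rest m}\colon m\leq n\}$, and its increasing finite
    subsequences have the same types as those of $s_n$;
  \item $d_{J_n}(b_{\nu i},b_\nu)\leq\delta_n$ for all $i$.
  \end{itemize}
  Start with $b_\varnothing=b$.
  Given $b_\nu$, extend $s_n$ by a last term, and apply an automorphism
  which sends that term to $b_\nu$.
  All the other terms are now within $\delta_n$ of $b_\nu$ on $J_n$.
  This is a closed condition, so it survives the extraction of a
  sequence indiscernible over $\{b_{\nu\rest m}\colon m\leq n\}$.

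  Let $J_\omega=\bigcup J_n$.
  For $\eta\in\lambda^\omega$, the sequence
  $(b_{\eta\rest n}\colon n<\omega)$ is Cauchy in each coordinate from
  $J_\omega$.
  Its limit $c_\eta$ realises $\tp(b\rest J_\omega)$, and
  $d_{J_n}(c_\eta,b_{\eta\rest n})\leq2\delta_n$ for all $n$.
  Choose $a_\eta$ with $a_\eta c_\eta\equiv a\,(b\rest J_\omega)$.
  Let $B_\eta$ be the set of coordinates from $J_\omega$ of the tuples
  $b_{\eta\rest n}$.
  Since $c_\eta$ lies in $\overline{B_\eta}$,
  Definition~\ref{dfn:Thick} gives
  \begin{equation}
    \label{eq:Branch}
    \tp^\eps(a_\eta/B_\eta)\vdash\Theta_n(x,b_{\eta\rest(n+1)})
    \qquad\text{for all }n.
  \end{equation}
  The right hand side divides over
  $\{b_{\eta\rest m}\colon m\leq n\}$.
  Hence $\tp^\eps(a_\eta/B_\eta)$ divides over every finite subset of
  $B_\eta$, and (i) fails.

  Finally let $B=\bigcup_\eta B_\eta$, a set of size at most $\lambda$.
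  For a fixed tuple $x$, the branches $\eta$ such that $x$ realises
  $\tp^\eps(a_\eta/B)$ all lie in one finitely branching tree, by
  \eqref{eq:Branch} and $k_n$-inconsistency.
  So there are at most $2^{\aleph_0}$ of them.
  If $2^{\aleph_0}\leq\lambda<\lambda^{\aleph_0}$, then $\lambda$
  tuples cannot account for all branches, and (iv) fails.
\end{proof}

\section{Generic automorphisms}
\label{sec:Aut}

\begin{conv}
  From now on $T$ is a complete $L$-theory with quantifier elimination,
  and $T_\sigma$ is the theory of its models with an automorphism,
  with symbols for $\sigma$ and $\sigma^{-1}$.
  When the model companion $T_A$ exists, $(\fC,\sigma)$ is a monster
  model of one of its completions, whose $L$-reduct is a monster model
  of $T$.
  Notions taken in the reduct carry the letter $L$.
  We put $\gen B=\bigcup_{n\in\setZ}\sigma^nB$.
\end{conv}

\begin{dfn}
  \label{dfn:Pert}
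  \begin{enumerate}
  \item A type $q$ over $B$ extends $\tp^\eps_{\mathrm u}(a/B)$ if
    there are models $N,N'$ of the theory of $(\fC,\sigma)$ with
    constants for $B$, realisations $a^*\in N$ of $\tp(a/B)$ and
    $a'\in N'$ of $q$, and an $L$-isomorphism $f\colon N\to N'$ fixing
    $\gen B$ pointwise, such that
    \[
      d(fa^*,a')\leq\eps,\qquad
      d(\sigma fz,f\sigma z)\leq\eps\quad\text{for all }z\in N.
    \]
  \item Let $I\subseteq\setZ$.
    The partial type $\tp^\eps_I(a/B)$ says of $x$ that there is a
    sequence $(y_n\colon n\in\setZ)$, with the same $L$-type over
    $\gen B$ as $(\sigma^na\colon n\in\setZ)$, such that
    \[
      d(y_0,x)\leq\eps,\qquad
      d(\sigma y_n,y_{n+1})\leq\eps\quad\text{for all }n\in I.
    \]
  \end{enumerate}
  ``Up to perturbation'' will refer to the first of these, and
  ``up to $I$-perturbation'' to the second.
\end{dfn}

The first notion is the one used in \cite{BB}.
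Both are thickenings.
Indeed, in each case the required data form a model of a continuous
theory, so compactness shows that we have defined a partial type which
satisfies Definition~\ref{dfn:Thick}(ii).
Invariance is clear, and the remaining condition holds because
$\gen{\overline B}\subseteq\overline{\gen B}$.

Given $f$ as in (i), embed $N'$ in $\fC$ over $B$ and put
$y_n=f\sigma^na^*$.
This shows that for every $I$,
\begin{equation}
  \label{eq:Compare}
  \tp^\eps_{\mathrm u}(a/B)\vdash\tp^\eps_I(a/B).
\end{equation}
Thus supersimplicity up to perturbation implies supersimplicity up to
$I$-perturbation, and likewise for $\lambda$-stability.

\begin{thm}
  \label{thm:Finite}
  Assume that $T$ is superstable and that $T_A$ exists.
  Then $T_A$ is supersimple up to $I$-perturbation for every finite
  $I$.
\end{thm}
\begin{proof}
  Fix $a$, $B$, $\eps$, and $k$ with $I\subseteq[-k,k-1]$.
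  By superstability of $T$, there are a finite $B_0\subseteq B$ and a
  tuple $c=(c_n\colon|n|\leq k)$ such that
  $d(c_n,\sigma^na)\leq\eps/4$ and $\tp_L(c/\gen B)$ does not fork over
  $\gen{B_0}$.
  In particular $d(\sigma c_n,c_{n+1})\leq\eps/2$ for $n\in I$.
  Let $C=\acl_L^{\mathrm{eq}}\gen{B_0}$.
  This set is $\sigma$-invariant, and $L$-types over it are stationary.

  We show that $\tp^\eps_I(a/B)$ does not divide over $B_0$.
  Let $(B^i\colon i<\omega)$ be $B_0$-indiscernible, with $B^0=B$.
  It is then $C$-indiscernible, so there are automorphisms $g_i$ of
  $(\fC,\sigma)$ which fix $C$ pointwise and send $B$ to $B^i$.
  Let $N\preceq(\fC,\sigma)$ be a small model containing all the $B^i$.

  Let $r$ be the non-forking extension to $N$ of
  $\tp_L((\sigma^mc\colon m\in\setZ)/C)$.
  By stationarity, applying $\sigma$ to the parameters and shifting the
  variables leaves $r$ unchanged.
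  Hence $r$ is realised by an orbit in some model of $T_\sigma$
  extending $N$.
  Since $N\models T_A$, it is realised by an orbit
  $(\sigma^mu\colon m\in\setZ)$ in $\fC$.
  Write $u=(u_n\colon|n|\leq k)$.
  Then $d(\sigma u_n,u_{n+1})\leq\eps/2$ for $n\in I$.

  Fix $i$.
  The tuples $u$ and $g_ic$ have the same $L$-type over $C$, and both
  are $L$-independent from $\gen{B^i}$ over $C$.
  So they have the same $L$-type over $\gen{B^i}$.
  We may therefore find $(y_n\colon n\in\setZ)$, with the same $L$-type
  over $\gen{B^i}$ as the orbit of $g_ia$, such that
  $d(y_n,u_n)\leq\eps/4$ for $|n|\leq k$.
  Then $d(\sigma y_n,y_{n+1})\leq\eps$ for $n\in I$.
  Thus $u_0$ realises $\tp^\eps_I(g_ia/B^i)$ for every $i$.
\end{proof}

Next we consider the Keisler randomisation $T_0^R$ of a complete first
order theory $T_0$.
Its models have a sort of random elements and a sort of events, the
latter an atomless probability algebra with measure $\mu$.
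The distance between two elements is the probability that they differ.

\begin{fct}[\cite{BK}]
  The theory $T_0^R$ is complete, and eliminates quantifiers in the
  language which names the event defined by each formula of $T_0$.
  Given a finite partition into events $E_n$ and elements $z_n$, there
  is an element which agrees with $z_n$ on $E_n$ for each $n$.
  If $T_0$ is $\aleph_0$-stable then so is $T_0^R$.
\end{fct}

\begin{thm}
  \label{thm:Rand}
  Let $T=T_0^R$.
  Then $T_A$ exists.
  If $T$ is $\lambda$-stable, then $T_A$ is $\lambda$-stable up to
  perturbation.
  If $T$ is superstable, then $T_A$ is supersimple up to perturbation.
\end{thm}
\begin{proof}
  Let $T'$ be $T_\sigma$ together with axioms saying, for each $k$,
  that there are events $E$ for which
  $E,\sigma E,\dots,\sigma^{k-1}E$ are arbitrarily close to forming a
  partition.
  Given $N\models T_\sigma$, give $N^k$ the average of the $k$
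  measures, and put
  \[
    \sigma(z_0,\dots,z_{k-1})
    =(\sigma z_{k-1},\sigma z_0,\dots,\sigma z_{k-2}).
  \]
  The axioms of $T_0^R$ pass to $N^k$, so this is a model of
  $T_\sigma$.
  It extends the diagonal copy of $N$ and contains an exact partition
  of the required form.
  Iterating, every model of $T_\sigma$ embeds in a model of $T'$.

  Let $M\models T'$ and $k\geq2$.
  Replacing a suitable $E$ by its part outside
  $\bigcup_{0<n<k}\sigma^nE$, we get a \emph{tower} in $M$: disjoint
  events $E_n=\sigma^nE_0$, for $n<k$, whose union has a complement $R$
  of measure at most $1/k$.
  Note that $\mu(E_0\cup R)\leq2/k$.

  We first check that $M$ is existentially closed.
  Let $M\subseteq N\models T_\sigma$, and take finite tuples $a\in N$
  and $m\in M$.
  It is enough to find $a'\in M$ with $\tp_L(a',\sigma a',m)$ in a
  given neighbourhood of $\tp_L(a,\sigma a,m)$.
  Choose $(c_n\colon n<k)$ in $M$ whose $L$-type over $E_0$ and the
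  $\sigma^{-n}m$, $n<k$, approximates that of
  $(\sigma^{-n}a\colon n<k)$.
  Let $a'$ agree with $\sigma^nc_n$ on $E_n$.
  For an event-valued $L$-term $\Psi$ and $0<n<k$,
  \[
    \mu\bigl(\Psi(a',\sigma a',m)\cap E_n\bigr)
    =\mu\bigl(\Psi(c_n,c_{n-1},\sigma^{-n}m)\cap E_0\bigr).
  \]
  For finitely many given $\Psi$, we can make this as close as we like
  to
  \[
    \mu\bigl(\Psi(\sigma^{-n}a,\sigma^{1-n}a,\sigma^{-n}m)\cap E_0\bigr)
    =\mu\bigl(\Psi(a,\sigma a,m)\cap E_n\bigr).
  \]
  The remaining error is at most $2/k$, and $k$ is arbitrary.
  Hence $T'=T_A$.

  Now let $M\preceq(\fC,\sigma)$, with a tower as above.
  Suppose that the $L$-types over $M$ of $(\sigma^{-n}a\colon n<k)$ and
  $(\sigma^{-n}a'\colon n<k)$ are at distance less than $k^{-2}$.
  Choose an $L$-automorphism $g$ of $\fC$ over $M$ with
  $d(g\sigma^{-n}a,\sigma^{-n}a')\leq k^{-2}$ for $n<k$.
  Let $fz$ agree with $\sigma^ng\sigma^{-n}z$ on $E_n$, and with $z$ on
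  $R$.
  Each $\sigma^ng\sigma^{-n}$ fixes $M$ pointwise, and in particular
  fixes $E_n$.
  So $f$ is an $L$-automorphism over $M$.
  The elements $f\sigma z$ and $\sigma fz$ agree on $E_n$ for $0<n<k$,
  so they are at distance at most $2/k$.
  Also $d(fa,a')\leq k\cdot k^{-2}+\mu(R)\leq2/k$.
  Therefore $a'$ realises $\tp_{\mathrm u}^{2/k}(a/M)$.

  If $T$ is $\lambda$-stable and $M$ has density at most $\lambda$,
  these $L$-types form a metric space of density at most $\lambda$.
  This proves the second assertion.
  The third follows from it by Theorem~\ref{thm:Char}.
\end{proof}

\section{Counterexamples}
\label{sec:Example}

Hilbert spaces are complex, and are presented as structures by their
unit balls.

\begin{fct}[see \cite{BB}]
  \label{fct:IHS}
  The theory of infinite dimensional Hilbert spaces with an
  automorphism has a model companion $IHS_A$, which eliminates
  quantifiers and is stable.
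\end{fct}

\begin{cst}
  For a Hilbert space $H$, let $V(H)=H\oplus H$, and let $t$ be the
  shear $t(u,v)=(u,v+u)$.
  Let $G(H)=V(H)\rtimes\setZ$, where $\setZ$ acts by the powers of $t$.

  Let $\cK$ be the class of pairs $(H,X)$, where $X$ is a set with a
  free action of $G(H)$.
  We write the action as $x+w$ and $tx$, so that $t(x+w)=tx+tw$.
  The $G(H)$-orbits are called \emph{components}.
  Put $d(x,x+w)=\min(1,\|w\|)$, and $d(x,x')=1$ if $x'\notin x+V(H)$.
  This is a complete metric on $X$.

  The language $L$ has a sort for the unit ball of $H$, with the
  Hilbert space language of \cite{BB}, and a sort for $X$.
  It has symbols for $t^{\pm1}\colon X\to X$.
  For each integer $r\geq1$ it also has symbols for the map
  $(x,u,v)\mapsto x+r(u,v)$ and for the two coordinates of
  \[
    \Delta_r(x,x')=
    \begin{cases}
      \max\bigl(0,1-\|w\|/r\bigr)\,w/r & \text{if }x'=x+w,\\
      0 & \text{if }x'\notin x+V(H).
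    \end{cases}
  \]
  All these maps are Lipschitz, with constants independent of $(H,X)$.
\end{cst}

Two points $x,x'$ lie in different components if and only if
\begin{equation}
  \label{eq:Apart}
  d(t^kx,x')=1\quad\text{and}\quad\Delta_r(t^kx,x')=0
  \qquad\text{for all }k,r.
\end{equation}
This is a quantifier-free partial type.

\begin{lem}
  The class $\cK$ is closed under substructures (in which the sort $X$
  may be empty) and ultraproducts.
  It is therefore universally axiomatisable.
\end{lem}
\begin{proof}
  If $x$ and $x+w$ belong to a substructure $(H_0,X_0)$, then the maps
  $\Delta_r$ show that $w\in V(H_0)$.
  So $(H_0,X_0)\in\cK$.

  In an ultraproduct, the laws of the action persist, and so do the
  values of $d(x,t^kx+w)$, which make the action free.
  Consider two points $[x_i]$ and $[x_i']$.
  If $x'_i=x_i+w_i$ for almost all $i$, with $\lim\|w_i\|<\infty$, then
  they differ by $[w_i]$, and $d$ and $\Delta_r$ have the prescribed
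  values.
  Otherwise their distance is $1$, every $\Delta_r$ vanishes, and they
  do not differ by any vector.
\end{proof}

An automorphism $\sigma$ of $(H,X)$ acts on $G(H)$, fixing $t$, and
permutes the components.
Call the union of a $\sigma$-orbit of components a \emph{cycle}.
Suppose that the cycle of $x$ consists of $n<\infty$ components.
Then $\sigma^nx=gx$ for a unique $g\in G(H)$, and we say that $x$ has
\emph{kind} $(n,g)$.
Otherwise $x$ has kind $\infty$.
Each point of the cycle is uniquely of the form $h\sigma^jx$, with
$h\in G(H)$ and $0\leq j<n$ (or $j\in\setZ$, for kind $\infty$).
Hence $(H,\sigma)$ and the kind of $x$ determine the cycle.
Conversely, this description lets us adjoin a new cycle containing a
point of any prescribed kind.

\begin{dfn}
  Let $T^*$ be the theory of those $(H,X)\in\cK$ which have infinite
  dimension and infinitely many components.

  Let $T'$ be the theory of those $(H,X,\sigma)$, with $(H,X)\in\cK$
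  and $\sigma$ an automorphism, such that $(H,\sigma)\models IHS_A$
  and, for every $n<\infty$ and $g\in G(H)$, infinitely many cycles
  contain a point of kind $(n,g)$.
\end{dfn}

\begin{lem}
  \label{lem:QE}
  Both $T^*$ and $T'$ are complete and eliminate quantifiers.
\end{lem}
\begin{proof}
  We treat $T'$.
  The proof for $T^*$ is the same, with components in place of cycles
  and no kinds to match.

  Let $N\models T'$ be $\kappa$-saturated, with $\kappa$ uncountable.
  By \eqref{eq:Apart}, the requirement that $x$ have a given kind and
  avoid the cycles of fewer than $\kappa$ given points is a partial
  type.
  Each finite part of it can be satisfied, for all values of its
  parameters, in every structure used to define $T'$.
  (For kind $\infty$, use a point of kind $(n,1)$ with $n$ large.)
  So each finite part is approximately satisfiable in $N$, and the type
  is realised there.

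  Now let $M=(H,X,\sigma)\models T'$ have size less than $\kappa$, and
  let $f$ embed a substructure $(H_0,X_0,\sigma)$ of $M$ in $N$.
  By the usual test \cite[Section~13]{BBHU}, it is enough to extend $f$
  to $M$.
  By Fact~\ref{fct:IHS} we can extend $f$ to $(H,\sigma)$, and it then
  induces a map on $G(H)$.
  On the components which meet $X_0$, put $f(hx)=f(h)f(x)$ for
  $h\in G(H)$ and $x\in X_0$.
  This is well defined, because two points of $X_0$ in one component
  differ by an element of $G(H_0)$.
  By \eqref{eq:Apart} it keeps distinct components distinct.

  In each remaining cycle choose a point $x$, of kind $(n,g)$ or
  $\infty$.
  Send it to a point of kind $(n,f(g))$ or $\infty$, respectively, in a
  cycle of $N$ not yet used, and extend equivariantly.
  The resulting map commutes with $\sigma$ and with the action, and is
  injective on components.
  It is therefore an embedding.

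  Completeness follows, since $(\{0\},\varnothing)$ is a substructure
  of every model.
\end{proof}

\begin{prp}
  \label{prp:Stable}
  The theory $T^*$ is $\aleph_0$-stable.
  The theory $T^*_A$ exists and is equal to $T'$.
  It has at most $\lambda^{\aleph_0}$ types over a model of density
  $\lambda$, so it is stable.
\end{prp}
\begin{proof}
  Given $(H,X)\in\cK$ and $H\subseteq H'$, the induced action on
  $G(H')\times_{G(H)}X$ gives an extension in $\cK$ with the same set
  of components.
  Compatible automorphisms of $(H,X)$ and of $H'$ extend to it.

  Let $M=(H,X)\models T^*$ be separable, so that it has countably many
  components.
  Induce up to $H\oplus\ell^2$ and add countably many new components.
  We obtain a separable model in which, by the argument of
  Lemma~\ref{lem:QE}, every separable extension of $M$ embeds over $M$.
  It realises all types over $M$, so $T^*$ is $\aleph_0$-stable.

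  Given a model of $T^*_\sigma$, extend $(H,\sigma)$ to a model of
  $IHS_A$, induce, and add infinitely many cycles of each kind.
  The result is a model of $T'$.
  Since $T'$ contains $T^*_\sigma$ and eliminates quantifiers, it is
  the model companion.

  Finally, let $M\models T'$ have density $\lambda$, and let $x$ be a
  point of sort $X$ in an elementary extension.
  Either $x=m+w$ with $m\in M$, or the cycle of $x$ avoids $M$.
  In the first case the type of $x$ over $M$ is determined by $m$ and
  the $IHS_A$-type of $w$ over $M$.
  In the second, either $x$ has kind $\infty$, which determines its
  type, or its type is determined by two integers and the $IHS_A$-type
  of the vector part of its kind.
  The type of a vector is determined by its $IHS_A$-type.
  As $IHS_A$ is stable, there are at most $\lambda^{\aleph_0}$ types in
  one variable, and hence in finitely many.
\end{proof}

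We now work in a monster model of $T^*_A$.
It contains arbitrarily large small orthonormal sets of vectors fixed
by $\sigma$.
For each fixed unit vector $b$, choose $a_b\in X$ such that
\[
  \sigma a_b=ta_b+(b,0).
\]
By quantifier elimination, $\tp(a_b,b)$ does not depend on the choices
of $b$ and $a_b$.

\begin{lem}
  \label{lem:Drift}
  Let $I$ be infinite and $\eps<1$.
  If $b\neq b'$ are fixed unit vectors, then $\tp^\eps_I(a_b/b)$ and
  $\tp^\eps_I(a_{b'}/b')$ have no common realisation.
\end{lem}
\begin{proof}
  Define $w_n\in V(\setC b)$, for $n\in\setZ$, by $w_0=0$ and
  $w_{n+1}=w_n+t^n(b,0)$.
  These vectors are fixed by $\sigma$.
  Since $\sigma$ commutes with $t$, induction gives
  $\sigma^na_b=t^na_b+w_n$.

  Let $x$ realise $\tp^\eps_I(a_b/b)$, as witnessed by $(y_n)$.
  The equations just obtained belong to the $L$-type of the orbit over
  $b$, so $y_n=t^ny_0+w_n$.
  Therefore
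  \[
    \sigma y_n=t^n(\sigma y_0)+w_n,\qquad
    y_{n+1}=t^n\bigl(ty_0+(b,0)\bigr)+w_n.
  \]
  For $n\in I$ these two points are at distance less than $1$, so they
  differ by a vector.
  It follows that
  \[
    \sigma y_0=ty_0+(b,0)+(c,c')
  \]
  for some $c,c'\in H$, and that
  \[
    \|(c,c'+nc)\|=\|t^n(c,c')\|\leq\eps\qquad\text{for all }n\in I.
  \]
  As $I$ is infinite, $c=0$.

  Since $d(x,y_0)<1$, we have $x=y_0+(u,v)$ for some $u,v\in H$.
  Then
  \[
    \sigma x=tx+\bigl(b+\sigma u-u,\;c'+\sigma v-v-u\bigr).
  \]
  Suppose that $x$ also realises $\tp^\eps_I(a_{b'}/b')$.
  The action is free, so $b+\sigma u-u=b'+\sigma u'-u'$ for some $u'$.
  Thus the fixed vector $b-b'$ equals $\sigma z-z$, where $z=u'-u$.
  A fixed vector is orthogonal to every vector of that form, so
  $b=b'$.
\end{proof}

\begin{thm}
  \label{thm:Main}
  The theory $T^*$ is $\aleph_0$-stable, and $T^*_A$ exists and is
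  stable.
  However, $T_A^*$ is not supersimple up to perturbation, nor up to
  $I$-perturbation for any infinite $I$.
  In each of these senses, it is $\lambda$-stable if and only if
  $\lambda^{\aleph_0}=\lambda$.
\end{thm}
\begin{proof}
  The first assertion is Proposition~\ref{prp:Stable}.
  Let $I$ be infinite and $\eps<1$.
  Take orthonormal fixed vectors $e,e_0,e_1,\dots$, and for
  $0<\alpha<1$ put
  \[
    b^i=\sqrt{1-\alpha^2}\,e+\alpha e_i.
  \]
  By quantifier elimination, this is an indiscernible sequence of
  distinct fixed unit vectors.
  Its diameter tends to $0$ with $\alpha$.
  By Lemma~\ref{lem:Drift}, $\tp^\eps_I(a_e/e)$ has no virtual base.
  So $T^*_A$ is not supersimple up to $I$-perturbation, by
  Theorem~\ref{thm:Char}, nor up to perturbation, by
  \eqref{eq:Compare}.

  If $\lambda^{\aleph_0}=\lambda$, then $T^*_A$ is $\lambda$-stable
  without any perturbation.
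  For the converse, let $S$ be the unit sphere of a Hilbert space of
  fixed vectors of dimension $\lambda$, and let $B\subseteq S$ be dense
  of size $\lambda$.
  For $b\in S$, the type $\tp^\eps_I(a_b/B)$ implies
  $\tp^\eps_I(a_b/b)$.
  So these $\lambda^{\aleph_0}$ types are pairwise inconsistent, and by
  \eqref{eq:Compare} so are the types $\tp^\eps_{\mathrm u}(a_b/B)$.
\end{proof}

Together with Theorem~\ref{thm:Finite}, this tells us exactly at which
sets of times the perturbation can be kept small.

\begin{cor}
  A set $I\subseteq\setZ$ is finite if and only if $T_A$ is supersimple
  up to $I$-perturbation for every superstable $T$ such that $T_A$
  exists.
\end{cor}

The theory $T^*$ is not $\aleph_0$-categorical, since its separable
models can have one component or several.
For uniformly small perturbations there is also an
$\aleph_0$-categorical counterexample.
We use the following.

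\begin{fct}
  \label{fct:Lp}
  \begin{enumerate}
  \item For $1\leq p<\infty$, the theory $AL_pL$ of atomless $L^p$
    Banach lattices is $\aleph_0$-categorical and $\aleph_0$-stable,
    and eliminates quantifiers \cite{BBH,BBHU}.
  \item The model companion $AL_pL_A$ exists, eliminates quantifiers
    and is stable \cite{Sci}.
  \item The models of $APr_A$ are the atomless probability algebras
    with an aperiodic automorphism, and $APr_A$ is not superstable
    \cite{BB}.
  \end{enumerate}
\end{fct}

\begin{prp}
  \label{prp:Lp}
  The theory $AL_pL_A$ is not supersimple up to perturbation.
\end{prp}
\begin{proof}
  We claim that an automorphism $h$ of an $L^p$ lattice such that
  $\|hz-z\|\leq1$ on the unit ball is the identity.
  Suppose that $z\geq0$ and that $hz$ has a non-zero component disjoint
  from $z$.
  Its preimage is a component $z_1$ of $z$ with $hz_1$ disjoint from
  $z_1$.
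  Then $\|hz_1-z_1\|=2^{1/p}\|z_1\|$, which is impossible.
  So $h$ preserves every band, and commutes with every band projection
  $P$.
  Hence $\|Phz\|=\|Pz\|$ for all $P$ and all $z\geq0$, which gives
  $hz=z$.

  Consequently, for small $\eps$, the map $f$ of
  Definition~\ref{dfn:Pert}(i) commutes with $\sigma$, and the uniform
  thickening is the plain one.
  If the proposition failed, then by Theorem~\ref{thm:Char} the theory
  $AL_pL_A$ would be $\lambda$-stable for all
  $\lambda\geq2^{\aleph_0}$.

  Let $\cA\preceq\cA'$ be models of $APr_A$, where $\cA$ has density
  $\lambda$ and $\cA'$ realises all types over $\cA$.
  Embed $L^p(\cA')$, with the induced automorphism, in the monster
  model of $AL_pL_A$.
  The components of the constant function $1$ in the monster form an
  atomless probability algebra $\cA''\supseteq\cA'$, with measure
  $\|\cdot\|^p$.
  Its automorphism is aperiodic, so $\cA'\preceq\cA''$.

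  Automorphisms of the monster which fix $\cA$ pointwise restrict to
  automorphisms of $\cA''$.
  So if two tuples from $\cA'$ have close $AL_pL_A$-types over $\cA$,
  then they have close $APr_A$-types over $\cA$.
  It follows that $APr_A$ is $\lambda$-stable for all
  $\lambda\geq2^{\aleph_0}$, contradicting Fact~\ref{fct:Lp}(iii).
\end{proof}

\begin{qst}
  Suppose that $T$ is $\aleph_0$-categorical and $\aleph_0$-stable, and
  that $T_A$ exists.
  Is $T_A$ supersimple up to $\setZ$-perturbation?
\end{qst}

\end{document}
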